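# Exact Fairness Without the Sensitive Attribute: Existence and Minimax Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a predictor that does not see the sensitive attribute can be learned from a finite sample so that it satisfies demographic parity *exactly, for every distribution*. As in conformal prediction, probabilities include the training sample. The risk converges to the optimal fair risk whenever the groups' feature distributions are linearly independent. When they are dependent, no learner with this guarantee can beat a constant. The construction also gives exact equalized odds.

For a $\beta$-smooth regression function, a $\gamma$-smooth group posterior and group separation $\kappa$, we prove that the minimax excess risk under demographic parity is of order

$$\min\Big\{1,\ n^{-\beta/(2\beta+d)}+\kappa^{-1}n^{-\gamma/(2\gamma+d)}+(\kappa^2n)^{-2/5}\Big\}.$$

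The last term is unavoidable even at one fixed distribution. We also answer a question of Fukuchi and Sakuma about fairness rates faster than $n^{-1/2}$.

## 1. Setting and previous work

Let $(X,S,Y)\sim P$ take values in $\mathcal X\times[M]\times[0,1]$, with $M\ge2$. Write

$$\eta(x)=\mathbb E[Y\mid X=x],\quad \tau_s(x)=\mathbb P(S=s\mid X=x),\quad p_s=\mathbb P(S=s),\quad P_s=\mathrm{Law}(X\mid S=s).$$

A *rule* draws a prediction $Z\in[0,1]$ from a distribution that depends only on $X$. This is the *blind*, or unawareness, setting. In the *aware* setting the rule may also use $S$. The risk is $R=\mathbb E(Y-Z)^2$.

Fix $m$ pairs of events $(E_r,E_r')$ determined by $(S,Y)$. A prediction is *fair* if

$$\mathrm{Law}(Z\mid E_r)=\mathrm{Law}(Z\mid E_r')\tag{1}$$

whenever both events have positive probability. Demographic parity, $Z\perp S$, is the case $E_r=\{S=r\}$, $E_r'=\{S=M\}$, $m=M-1$. Equal opportunity and equalized odds for binary $Y$ also have this form.

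Let $R^*(P)$ be the infimum of the risk over fair rules. For a fixed rule $k$, let $\mathrm{Unf}(k)$ be the largest Kolmogorov distance between the two sides of (1).

A *learner* maps $n$ independent copies of $(X,S,Y)$ to a rule $\hat k$. It is **exactly fair at $P$** if its prediction at a fresh point satisfies (1), where the probability includes the training sample. Its excess risk is

$$\mathcal E(P)=\mathbb E R(\hat k)-R^*(P).$$

We use excess risk because an optimal blind rule need not be unique or deterministic.

**Known results in the aware setting.**

- Chzhen et al. [2] and Le Gouic, Loubes and Rigollet [11] identified the optimal rule through Wasserstein barycenters.
- Chzhen and Schreuder [3] and Fukuchi and Sakuma [7] found minimax rates in Gaussian linear models. The latter allow unfairness $O(n^{-\alpha})$ with $\alpha\le1/2$ and leave larger $\alpha$ open.
- Fukuchi [6] treated general regression classes. He assumes bi-Lipschitz transport maps and a Poincaré inequality, measures distance to the optimal rule, and requires asymptotic fairness.
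- Exact fairness in the sense above is achievable by ranking the test point within its own group [3, 13]. This requires knowing its group.

**Known results in the blind setting.**

- Divol and Gaucher [4] characterized the population optimum for two groups. Generali Lince et al. [8] extended this to relaxed constraints.
- Agarwal, Dudík and Wu [1] and Taturyan, Chzhen and Hebiri [15] gave upper bounds for approximately fair regression.
- For binary classification, Hou and Zhang [10] obtained high-probability fairness at tolerances of order at least $n^{-1/2}$, with nearly matching risk bounds. They identified estimation of the attribute as a cost of blindness.

To my knowledge, no consistent blind learner was known to be exactly fair at all distributions, and no minimax rate was known for blind fair regression.

## 2. Results

Define the signed measures, densities and separation parameter

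$$\nu_r=\mathrm{Law}(X\mid E_r)-\mathrm{Law}(X\mid E'_r),\qquad v_r=\frac{d\nu_r}{dP_X},\qquad \kappa(P)=\sup_{A_1,\dots,A_m\subseteq\mathcal X}\det\big(\nu_r(A_t)\big)_{r,t}.$$

Complementing a set changes the sign of the determinant. Thus $0\le\kappa(P)\le m!$, and $\kappa(P)>0$ exactly when the $\nu_r$ are linearly independent. For demographic parity, $v_r=\tau_r/p_r-\tau_M/p_M$. With two groups, $\kappa(P)=\mathrm{TV}(P_1,P_2)$.

**Theorem 1 (exactly fair post-processing).** Let $\hat\eta:\mathcal X\to[0,1]$ and $\hat v:\mathcal X\to\mathbb R^m$ be arbitrary fixed functions. There is an explicit blind learner, using only these functions and the sample, with the following properties.

**(a)** It is exactly fair at every $P$, for every $n$.

**(b)** Suppose all $2m$ events have probability at least $p_0$, that $|\hat v_r|\le2/p_0$, and that $\kappa=\kappa(P)>0$. Put $\varepsilon_\eta=\mathbb E|\hat\eta-\eta|(X)$ and $\varepsilon_v=\sum_r\mathbb E|\hat v_r-v_r|(X)$. Then

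$$\mathcal E(P)\le4\varepsilon_\eta+C\Big(\frac{\varepsilon_v}{\kappa}+(\kappa^2n)^{-2/5}\Big).$$

**(c)** If also $\varepsilon_v\le c\kappa$, the realized rule satisfies $\mathbb E\,\mathrm{Unf}(\hat k)\le C/(\kappa\sqrt n)$.

The constants $c,C>0$ depend only on $m$ and $p_0$.

The remaining theorems concern demographic parity.

**Theorem 2 (dichotomy).** Let $\mathcal X=\mathbb R^d$. There is a blind learner, exactly fair at all distributions, with $\mathcal E(P)\to0$ whenever all $p_s>0$ and $P_1,\dots,P_M$ are linearly independent.

If instead $P_1,\dots,P_M$ are linearly dependent, every blind learner that is exactly fair at all distributions has $Z\perp(X,S,Y)$ under $P$. Its risk is therefore at least $\mathrm{Var}(Y)$ for every $n$.

So useful exact fairness without the attribute requires the features to carry information about the attribute.

For the rates, let $\mathcal X=[0,1]^d$. Let $\mathcal P_\kappa$ consist of all $P$ such that:

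- $p_s\ge1/(2M)$ for all $s$, and $\kappa(P)\ge\kappa$;
- $\eta$ lies in a Hölder ball of smoothness $\beta>0$;
- each $\tau_s$ lies in a Hölder ball of smoothness $\gamma>0$.

The radii are fixed and sufficiently large in terms of $M,d,\beta,\gamma$. The law of $X$ is arbitrary. Constants below may depend on these fixed parameters, but not on $n$ or $\kappa$.

**Theorem 3 (minimax rate).** There is $\kappa_0=\kappa_0(M)>0$ such that the following hold for $0<\kappa\le\kappa_0$ and all $n\ge1$.

**(a)** With the infimum over blind learners that are exactly fair on $\mathcal P_\kappa$,

$$\inf\sup_{P\in\mathcal P_\kappa}\mathcal E(P)\asymp\min\Big\{1,\ n^{-\frac{\beta}{2\beta+d}}+\kappa^{-1}n^{-\frac{\gamma}{2\gamma+d}}+(\kappa^2n)^{-2/5}\Big\}.$$

The upper bound is attained by a learner that is exactly fair everywhere and does not know $\kappa$.

**(b)** There is a single $P^\circ\in\mathcal P_\kappa$, independent of $n$, at which every such learner has $\mathcal E(P^\circ)\ge c\min\{1,(\kappa^2n)^{-2/5}\}$.

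**(c)** The first two terms do not depend on exactness. Every blind learner satisfies

$$\sup_{P\in\mathcal P_\kappa}\Big\{\mathcal E(P)+\frac C\kappa\,\mathbb E\,\mathrm{Unf}(\hat k)\Big\}\ge c\min\Big\{1,\ n^{-\frac{\beta}{2\beta+d}}+\kappa^{-1}n^{-\frac{\gamma}{2\gamma+d}}\Big\}.$$

**Theorem 4 (aware comparison).** Suppose $p_s\ge1/(2M)$, and let $\eta(x,s)=\mathbb E[Y\mid X=x,S=s]$. For every fixed $\hat\eta(x,s)\in[0,1]$, there is an aware learner that is exactly fair everywhere and whose excess over the best fair aware rule is at most

$$4\,\mathbb E|\hat\eta-\eta|(X,S)+Cn^{-1/2}.$$

If each $\eta(\cdot,s)$ ranges over the $\beta$-Hölder ball, the minimax excess risk of exactly fair aware learners is of order $n^{-\beta/(2\beta+d)}$.

The unconstrained rate is $n^{-2\beta/(2\beta+d)}$. Without regularity of the transport maps, fairness therefore halves the exponent, and blindness adds two further terms.

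Finally, consider the model of [7]. There $X\mid S=s\sim N(\mu_s,\sigma_X^2I)$ and $Y=\langle\beta_S,X\rangle+\xi$, with $\|\mu_s\|\le U$. For $B\ge1$, their parameter set contains $\beta_1=\dots=\beta_M=Be_1$. They call an algorithm *$(\alpha,\delta)$-consistently fair* if, for large $n$ and with probability at least $1-\delta$, the group laws of the realized regressor $\hat f_n(X,S)$ are within $Cn^{-\alpha}$ of each other in $W_2$.

**Theorem 5 (the case $\alpha>1/2$).** In that model, with $B\ge1$ and $\alpha>1/2$, every $(\alpha,\delta)$-consistently fair algorithm satisfies

$$\liminf_{n\to\infty}\ \sup_{\beta_\cdot,\mu_\cdot}\ \mathbb E\|\hat f_n-f^*_{\rm DP}\|_{L^2}^2\ge(1-\delta)\sigma_X^2B^2,$$

where $f^*_{\rm DP}$ is the optimal fair regressor.

Thus $1/2$ is the best exponent for the unfairness of a consistent realized regressor, even in a linear model with the attribute available. This is why exactness is defined with the training sample included in the probability.

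**Tools and credit.** We use the Dvoretzky–Kiefer–Wolfowitz (DKW) and Vapnik–Chervonenkis (VC) bounds: the expected uniform deviation of an empirical measure over a fixed VC class is $O(n^{-1/2})$. We also use two regression facts from [9]. Universally $L^2$-consistent estimators exist on $\mathbb R^d$. For bounded responses and any design on $[0,1]^d$, a $\beta$-Hölder regression function can be estimated with expected squared $L^2(P_X)$ error $O(n^{-2\beta/(2\beta+d)})$.

Discretization and dual optimization follow [1, 15]. Bernoulli factories turn approximate constraints into exact ones using an unbounded number of samples [5], and determinants appear in that context in [14]. Our repair uses a fixed sample size. Analytic methods for exactly valid statistical procedures go back to Linnik [12].

## 3. Repairing an approximately fair rule

Fix prediction values $z_1<\dots<z_K$. Regard a rule $g$ on these values as a map from $\mathcal X$ to probability row vectors. Fix also a proxy $h:\mathcal X\to[0,1]^m$. Put

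$$G(g)=\Big(\int g_j\,d\nu_r\Big)_{r,j},\qquad H=\Big(\int h_t\,d\nu_r\Big)_{r,t},\qquad b=\det H.$$

The rule $g$ is fair exactly when $G(g)=0$. Matrix norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are entrywise. A *tuple* consists of $2m$ independent points $X_r\sim\mathrm{Law}(X\mid E_r)$ and $X_r'\sim\mathrm{Law}(X\mid E_r')$, $r\le m$.

**Proposition 6.** From $g$, $h$ and $N\ge1$ independent tuples, one can compute a rule $k$ and a number $\psi\le1$ such that $k\ge\psi_+g$ pointwise and

$$\mathbb E\,G(k)=0.$$

If $b>0$, then, with $C=C(m)$,

$$\mathbb E(1-\psi_+)\le\frac{m!\,\|G(g)\|_1}{b}+C\Big(\frac1b\sqrt{\frac KN}+\frac{K^2}{Nb^2}\Big),\tag{2}$$

$$\mathbb E\,\mathrm{Unf}(k)\le C\Big(\frac1{b\sqrt N}+\frac K{Nb^2}\Big).\tag{3}$$

The ideal correction would subtract $h(x)^\top H^{-1}G(g)$ from $g(x)$. Plugging in an estimate of $H^{-1}$ creates bias, and so does clipping the result to a probability vector. We clear the denominator by Cramer's rule, then normalize with leave-one-out weights that make clipping unnecessary.

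*Proof.* Write $G=G(g)$.

**A family of rules.** For $u=(\psi,V)\in\mathbb R\times\mathbb R^{m\times K}$, define

$$L(u)=\psi_++(K-1)\psi_-+\tfrac12\|V\|_1.$$

This function is nonnegative, positively homogeneous and subadditive. Suppose each row $V_t$ sums to zero and $L(u)\le1$. Then

$$k_u(x)=\psi_+g(x)+\psi_-(\mathbf 1-g(x))+\sum_t\Big[(1-h_t(x))(V_t)_++h_t(x)(V_t)_-\Big]+(1-L(u))e_1$$

is nonnegative and sums to one, and $k_u\ge\psi_+g$. Up to a vector independent of $x$, it equals $\psi g(x)-\sum_th_t(x)V_t$. Since every $\nu_r$ has total mass zero,

$$G(k_u)=\ell(u):=\psi G-HV.$$

**Unbiased directions.** From tuple $i$, form

$$H_i=\big(h_t(X_r)-h_t(X_r')\big)_{r,t},\qquad G_i=\big(g_j(X_r)-g_j(X_r')\big)_{r,j},$$

$$u_i=(b_i,a_i)=\big(\det H_i,\ \mathrm{adj}(H_i)G_i\big).$$

By Cramer's rule, each entry of $a_i$ is the determinant of $H_i$ with one column replaced by a column of $G_i$. All these determinants have independent rows. Multilinearity gives $\mathbb Eb_i=b$ and $\mathbb Ea_i=\mathrm{adj}(H)G$. Hence, even if $H$ is singular,

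$$\mathbb E\,\ell(u_i)=bG-H\,\mathrm{adj}(H)G=0.\tag{4}$$

The rows of $a_i$ sum to zero, $|b_i|\le m!$, and $\|a_i\|_1\le m!\,\|G_i\|_1\le2m\cdot m!$. Therefore $L(\pm u_i)\le D:=2m\cdot m!\,K$.

**Normalization.** Put

$$T=\sum_iu_i,\qquad W(u)=\big(L(u)^2+4ND^2\big)^{-1/2},\qquad w=W(T),\qquad w_i=W(T-u_i),$$

and define

$$\hat u=(\psi,V)=\sum_iw_iu_i.$$

Subadditivity gives $|L(T-u_i)-L(T)|\le D$, so $|w_i^{-1}-w^{-1}|\le D$. Since $w_i^{-1}\ge2D$, we have $w_i\le2w$. Thus

$$|w_i-w|\le Dww_i\le2Dw^2.\tag{5}$$

Set $y=wL(T)$, so that $y^2+4ND^2w^2=1$. For every sample,

$$L(\hat u)\le wL(T)+D\sum_i|w_i-w|\le y+\frac{1-y^2}{2}\le1.$$

So $k=k_{\hat u}$ is always a valid rule, and $\psi\le1$. The weight $w_i$ is independent of $u_i$. By (4),

$$\mathbb E\,G(k)=\sum_i\mathbb Ew_i\cdot\mathbb E\,\ell(u_i)=0.$$

**Cost.** Let $\bar b,\bar a$ be the averages of $b_i,a_i$, and let $\Omega=\{\bar b\ge b/2\}$. Chebyshev's inequality gives $\mathbb P(\Omega^c)\le C/(Nb^2)$. On $\Omega$ we have $L(T)=N(\bar b+\|\bar a\|_1/2)$, and hence

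$$N\bar b\le w^{-1}\le L(T)+\frac{2ND^2}{L(T)}\le N\bar b\Big(1+\frac{\|\bar a\|_1}{2\bar b}+\frac{2D^2}{N\bar b^2}\Big).$$

Together with (5), this gives

$$\psi\ge wN\bar b-2ND^2w^2\ge1-\frac{\|\bar a\|_1}{b}-\frac{16D^2}{Nb^2}\qquad\text{on }\Omega.$$

Also,

$$\mathbb E\|\bar a\|_1\le\|\mathrm{adj}(H)G\|_1+\sqrt{mK}\,\mathbb E\|\bar a-\mathbb E\bar a\|_2\le m!\,\|G\|_1+C\sqrt{K/N}.$$

This proves (2).

**Realized unfairness.** Let $\|\cdot\|_{\rm KS}$ denote the largest absolute partial sum along a row, so that $\mathrm{Unf}(k)=\|\ell(\hat u)\|_{\rm KS}$. The matrices $\ell(u_i)$ are i.i.d. and centered, with $\|\ell(u_i)\|_1\le C$.

After scaling, the positive and negative parts of each row are sub-probability measures on the line. Draw one point from each, placing any missing mass at $+\infty$. Jensen's inequality and DKW then give $\mathbb E\|\ell(T)\|_{\rm KS}\le C\sqrt N$.

On $\Omega$, we have $w\le2/(Nb)$, and (5) gives

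$$\|\ell(\hat u)\|_{\rm KS}\le w\|\ell(T)\|_{\rm KS}+CNDw^2.$$

Off $\Omega$, use $\mathrm{Unf}(k)\le1$. This proves (3). ∎

## 4. The learner and the proof of Theorem 1

Split the sample into three blocks of size $n'=\lfloor n/3\rfloor$. If $n'=0$, output a constant.

**Step 1: choose the proxy.** Let $\hat\nu_r$ be the empirical version of $\nu_r$ on block 1, set to zero if either event is unobserved. Let $\mathcal A$ consist of the sets $\{x:\langle w,\hat v(x)\rangle>0\}$, $w\in\mathbb R^m$.

Choose $A_1,\dots,A_m\in\mathcal A$ to maximize $\det(\hat\nu_r(A_t))$, and call the maximum $\hat\kappa\ge0$. If $\hat\kappa=0$, output a constant. Otherwise put

$$h_t=\mathbf 1_{A_t},\qquad K=\big\lceil(n\hat\kappa^2)^{1/5}\big\rceil,\qquad z_j=\frac{j-1/2}{K},\qquad\Lambda=\frac{4\,m!}{\hat\kappa}.$$

**Step 2: learn an approximately fair rule.** Start with $\lambda^1=0\in\mathbb R^{m\times K}$. For $t=1,\dots,n'$, let $g^t$ be the rule that predicts a value $z_j$ minimizing

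$$z_j^2-2z_j\hat\eta(x)+\sum_r\lambda^t_{rj}\hat v_r(x).$$

With $X_t$ the $t$-th feature vector in block 2, put $\Gamma^t=(\hat v_r(X_t)g^t_j(X_t))_{r,j}$. Obtain $\lambda^{t+1}$ by clipping the entries of $\lambda^t+s\Gamma^t$ to $[-\Lambda,\Lambda]$, where $s=\Lambda\sqrt{K/n'}$. Let $g$ be the average of the rules $g^t$.

**Step 3: repair.** Divide block 3 into $2m$ equal parts, one for each conditioning event. In each part, keep the features of the observations that belong to its event. Let $N$ be the smallest count.

If $N=0$, output a constant. Otherwise form $N$ tuples from the first $N$ kept points of each part, and output the rule of Proposition 6.

### Exactness

Condition on blocks 1 and 2 and on the indicators of which points are kept in Step 3. The tuples are then independent and have the required laws. The output is either constant or satisfies $\mathbb E\,G(\hat k)=0$. So (1) holds conditionally, and therefore unconditionally. If some event has probability zero, the output is always constant. This proves (a).

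### Accuracy

We may assume $n\kappa^2\ge1$ and that $n$ exceeds a constant, since otherwise the bounds are trivial.

**Analysis of Step 1.** Let $\zeta=\max_r\sup_{A\in\mathcal A}|\hat\nu_r(A)-\nu_r(A)|$. The class $\mathcal A$ has VC dimension at most $m$, so $\mathbb E\zeta\le C/\sqrt n$.

The measures $\tilde\nu_r=\hat v_rP_X$ differ from $\nu_r$ by at most $\varepsilon_v$ on every set. With the other sets fixed, $\det(\tilde\nu_r(A_t))$ has the form $\int_{A_t}\langle w,\hat v\rangle\,dP_X$ for some $w$. It is therefore maximized by a set $A_t\in\mathcal A$. Replacing the sets one at a time shows that restricting to $\mathcal A$ loses nothing for $\tilde\nu$.

The determinant is Lipschitz on bounded sets of matrices, so

$$|\hat\kappa-\kappa|+|b-\kappa|\le C(\varepsilon_v+\zeta).$$

Let $\mathcal G=\{\hat\kappa,b\in[\kappa/2,2\kappa]\}$. By Markov's inequality,

$$\mathbb P(\mathcal G^c)\le C(\varepsilon_v+n^{-1/2})/\kappa.\tag{6}$$

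If $\varepsilon_v\le c\kappa$, applying Markov's inequality to $\zeta$ alone removes $\varepsilon_v$ from (6).

**Discretization.** If $Z$ is fair, so is every function of $Z$. Let $Z'=\mathbb E[Y\mid Z]$, and let $Z''$ be the nearest grid point to $Z'$. By orthogonality,

$$\mathbb E(Y-Z'')^2=\mathbb E(Y-Z')^2+\mathbb E(Z'-Z'')^2\le\mathbb E(Y-Z)^2+\frac1{4K^2}.$$

Hence there is a fair grid rule $g^\circ$ with $R(g^\circ)\le R^*+K^{-2}$.

**Analysis of Step 2.** Condition on block 1. For a grid rule $f$, define

$$\hat R(f)=\mathbb EY^2+\int\sum_jf_j\,(z_j^2-2z_j\hat\eta)\,dP_X,\qquad\Gamma(f)=\Big(\int\hat v_rf_j\,dP_X\Big)_{r,j}.$$

Then $|\hat R(f)-R(f)|\le2\varepsilon_\eta$ and $\|\Gamma(f)-G(f)\|_1\le\varepsilon_v$. Pointwise optimality of $g^t$ gives

$$\hat R(g^t)+\langle\lambda^t,\Gamma(g^t)\rangle\le\hat R(g^\circ)+\Lambda\varepsilon_v.\tag{7}$$

For any $\lambda\in[-\Lambda,\Lambda]^{m\times K}$, telescoping $\|\lambda^t-\lambda\|_2^2$ gives the online gradient bound [16]

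$$\sum_t\langle\lambda-\lambda^t,\Gamma^t\rangle\le\frac{\|\lambda\|_2^2}{2s}+\frac s2\sum_t\|\Gamma^t\|_2^2\le C\Lambda\sqrt{Kn'}.$$

Here $\|\Gamma^t\|_2\le C$, because $\Gamma^t$ has at most one nonzero column. Maximizing over $\lambda$ yields

$$\sum_t\langle\lambda^t,\Gamma^t\rangle\ge\Lambda\Big\|\sum_t\Gamma^t\Big\|_1-C\Lambda\sqrt{Kn'}.$$

The matrices $\Gamma^t-\Gamma(g^t)$ are martingale differences. Thus

$$\mathbb E\langle\lambda^t,\Gamma^t\rangle=\mathbb E\langle\lambda^t,\Gamma(g^t)\rangle,\qquad\mathbb E\Big\|\sum_t\big(\Gamma^t-\Gamma(g^t)\big)\Big\|_1\le C\sqrt{Kn'}.$$

Averaging (7) now gives

$$\mathbb E\big[R(g)+\Lambda\|G(g)\|_1\big]\le R^*+K^{-2}+4\varepsilon_\eta+2\Lambda\varepsilon_v+C\Lambda\sqrt{K/n}.\tag{8}$$

**Conclusion.** The count $N$ is independent of blocks 1 and 2, and $\mathbb P(N<cn)\le C/n$ by Chebyshev's inequality. Since the loss lies in $[0,1]$ and $\hat k\ge\psi_+g$,

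$$R(\hat k)\le R(g)+1-\psi_+.$$

On $\mathcal G$ we have $m!/b\le\Lambda\le8\,m!/\kappa$ and $K\asymp(n\kappa^2)^{1/5}$. So the penalty in (8) covers the first term of (2). Conditionally on $\mathcal G\cap\{N\ge cn\}$, the excess risk is at most

$$4\varepsilon_\eta+C\Big(\frac{\varepsilon_v}\kappa+\frac1{K^2}+\sqrt{\frac K{n\kappa^2}}+\frac{K^2}{n\kappa^2}\Big)\le4\varepsilon_\eta+C'\Big(\frac{\varepsilon_v}\kappa+(n\kappa^2)^{-2/5}\Big).$$

The complementary event contributes at most its probability, which is controlled by (6) and the bound on $N$. This proves (b). Part (c) follows in the same way from (3) and the improved form of (6). ∎

**Classification.** For binary $Y$, use the fixed grid $\{0,1\}$ and compare with fair randomized classifiers. There is no discretization term. The same proof gives an exactly fair classifier, for example under equalized odds, with excess misclassification risk at most $4\varepsilon_\eta+C(\varepsilon_v+n^{-1/2})/\kappa$.

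## 5. Proof of Theorem 2

Use half the sample to construct universally consistent estimates $\hat\eta,\hat\tau_s\in[0,1]$ and empirical frequencies $\hat p_s$. Put $\hat v_r=\hat\tau_r/\hat p_r-\hat\tau_M/\hat p_M$, or $\hat v=0$ if a frequency vanishes. Apply Theorem 1 to the other half.

With $p_0=\min_sp_s$, the bound $|\hat v_r|\le2/p_0$ holds with probability tending to one. Both estimation errors tend to zero in probability. Linear independence gives $\kappa(P)>0$, so $\mathcal E(P)\to0$.

Conversely, suppose $\sum_sc_sP_s=0$ with, say, $c_1\ne0$. Taking total masses gives $\sum_sc_s=0$. Fix a point $x$ and a Borel set $I$. Define $P^t$ by replacing a fraction $t\in(0,1)$ of group 1 with the observation $(x,1,0)$.

Let $f_t(x')$ be the probability that the learner, trained under $P^t$, predicts a value in $I$ at $x'$. By exact fairness, $\int f_t\,dP_s^t$ does not depend on $s$. Therefore

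$$0=\sum_sc_s\int f_t\,dP_s^t=tc_1\Big(f_t(x)-\int f_t\,dP_1\Big).$$

Since $\|f_t-f_0\|_\infty\le nt$, letting $t\downarrow0$ gives $f_0(x)=\int f_0\,dP_1$. This holds for all $x$ and $I$, so $Z$ is independent of the test point. ∎

## 6. Proof of Theorem 3

For the upper bound, proceed as in Section 5, using rate-optimal Hölder estimators and truncating $\hat p_s$ below at $1/(2M)$. Then $\mathbb E\varepsilon_\eta\le Cn^{-\beta/(2\beta+d)}$ and $\mathbb E\varepsilon_v\le Cn^{-\gamma/(2\gamma+d)}$, and Theorem 1 applies. It remains to prove (b) and (c), which together give the lower bound in (a).

### 6.1 Common ingredients

In both constructions, $Y$ is Bernoulli$(\eta(X))$ and independent of $S$ given $X$, and $p_s=1/M$. Let $\sigma=e_1-e_2\in\mathbb R^M$, and write $\sigma(S)$ for its $S$-th coordinate.

For each $s=3,\dots,M$, include two *anchor* points, each of mass $1/(4M)$, with

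$$\eta=\frac14,\qquad\tau=\frac{\mathbf 1}M\pm\frac1{2M}\Big(e_s-\frac{e_1+e_2}2\Big).$$

At anchors, $\tau_1=\tau_2$. Call the remaining mass $4q$, so that $1/8\le q\le1/4$.

Each construction also contains a set of mass at least $q$ on which $\tau$ averages to $\mathbf 1/M+a\sigma$. The vector $\sigma$ and the anchor directions form a basis of the sum-zero vectors in $\mathbb R^M$. Using this set and the positive anchors in the definition of $\kappa(P)$ gives $\kappa(P)\ge c_Ma$.

Take $a=2\kappa/c_M$, and choose $\kappa_0\le1$ so that $a\le1/(4M)$.

### 6.2 The exponent 2/5: proof of (b)

Define $P^\circ$ from the anchors and two further components:

- two *proxy* points, each of mass $q$, with $\eta=1/4$ and $\tau=\mathbf 1/M\pm a\sigma$;
- a *segment* of mass $2q$, on which $X=(x,0,\dots,0)$ with $x$ uniform on $[1/2,3/4]$, $\eta=x$, and $\tau=\mathbf 1/M$.

Place the atoms at fixed locations in $[0,1/4]^d$. Then $\eta$ and $\tau$ have smooth extensions strictly inside the Hölder balls. The prediction $\eta(X)$ is already independent of $S$, so

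$$\epsilon:=\mathcal E(P^\circ)=\mathbb E(Z-\eta(X))^2.$$

All expectations in this subsection are under $P^\circ$.

Fix an integer $K\ge192M$. Partition $[1/2,3/4]$ into $K$ equal intervals $I_j$, which we also view as pieces of the segment. Each has mass $\mu=2q/K$. Let $J_j$ be the concentric closed interval three times as long. These intervals lie in $[3/8,7/8]$, and each point belongs to at most four of them. Let $u_j$ be a smooth $[0,1]$-valued function of the first coordinate, equal to one on $I_j$ and zero outside $J_j$.

**Analytic continuation.** Fix $j$. Put $F=\sigma(S)u_j(X)$ for the test point and $T=\sum_{i\le n}\sigma(S_i)u_j(X_i)$ for the training sample.

For all sufficiently small real $t$, the tilted law proportional to $e^{tF}P^\circ$ belongs to $\mathcal P_\kappa$. Indeed, $\eta$ is unchanged, $\tau$ varies continuously in Hölder norm, and the constraints on $p_s$ and $\kappa(P)$ have slack. Exact fairness at the tilted law implies

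$$\mathbb E\big[e^{tF}\big]\,\mathbb E\big[e^{t(T+F)}\sigma(S)\mathbf 1_{Z\in J_j}\big]=\mathbb E\big[e^{tF}\sigma(S)\big]\,\mathbb E\big[e^{t(T+F)}\mathbf 1_{Z\in J_j}\big].$$

Both sides are entire in $t$, so the identity holds for every complex $t$. We take

$$t=\mathrm i\theta,\qquad\theta=\min\Big\{1,\sqrt{K/(100n)}\Big\}.$$

The exponentials now have modulus one, which lets us bound everything by probabilities under $P^\circ$ itself.

We have $|\mathbb Ee^{\mathrm i\theta F}|\ge\cos1>1/2$. Since $\mathbb E\sigma(S)=0$, we also have $|\mathbb E e^{\mathrm i\theta F}\sigma(S)|\le\theta\,\mathbb E|F|\le3\theta\mu$. Hence

$$\big|\mathbb E\big[e^{\mathrm i\theta(T+F)}\sigma(S)\mathbf 1_{Z\in J_j}\big]\big|\le6\theta\mu\,\mathbb P(Z\in J_j).\tag{9}$$

**Using blindness.** Given $X$, the attribute $S$ is independent of $(T,Z)$. The conditional expectation $\mathbb E[e^{\mathrm i\theta F}\sigma(S)\mid X]$ equals $(2\mathrm i/M)\sin(\theta u_j(X))$ on the segment, $\pm2a$ at the proxies, and zero at the anchors. Taking imaginary parts in (9) gives

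$$\frac2M\,\mathbb E\big[\cos(\theta T)\sin(\theta u_j(X))\mathbf 1_{Z\in J_j}\big]\le2a\,\mathbb P(X\text{ is a proxy},Z\in J_j)+6\theta\mu\,\mathbb P(Z\in J_j).\tag{10}$$

The variable $T$ is independent of $X$. Since $\mathbb EF=0$, we have $\mathbb ET^2\le3n\mu$. Use $\cos y\ge1-y^2/2$, $\sin\theta\ge\theta/2$ and $n\mu\theta^2\le1/200$. The expectation on the left of (10) is then at least

$$\frac\theta2\,\mathbb P(X\in I_j,Z\in J_j)-\frac92\theta^3n\mu^2\ \ge\ \frac\theta2\,\mathbb P(X\in I_j,Z\in J_j)-\frac{9}{400}\theta\mu.$$

**Summing over bins.** Markov's inequality gives

$$\sum_j\mathbb P(X\in I_j,Z\in J_j)\ge\frac14-16K^2\epsilon,\qquad\sum_j\mathbb P(X\text{ is a proxy},Z\in J_j)\le256\,\epsilon.$$

Summing (10), and using $K\mu\le1/2$, we obtain

$$\frac{2\theta}M\Big(\frac18-8K^2\epsilon-\frac9{800}\Big)\le512\,a\epsilon+\frac{12\theta}K.$$

If $\epsilon\le1/(256K^2)$, the left side is at least $\theta/(8M)$. The last term on the right is at most $\theta/(16M)$. In all cases, therefore,

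$$\epsilon\ge c\min\{K^{-2},\ \theta/\kappa\}.$$

Taking $K=\max\{192M,\lceil(n\kappa^2)^{1/5}\rceil\}$ proves (b). ∎

### 6.3 The nonparametric terms: proof of (c)

We apply Assouad's argument to a Lagrangian. Off the anchors, let $\tau=\mathbf 1/M+a\Delta\sigma$, and put $\Delta=0$ at the anchors. In addition to the anchors, use:

- a point $x_{\rm lo}$ of mass $q$, with $\Delta=-1$ and $\eta=1/4$;
- a point $x_{\rm hi}$ of mass $q$, with $\Delta=-1$ and $\eta=3/4$;
- $2J$ *sites* $x_k^\pm\in[1/2,1]^d$, each of mass $q/J$, separated by at least $cJ^{-1/d}$.

All atoms other than the sites have fixed locations in $[0,1/4]^d$.

For $\omega\in\{\pm1\}^J$, write $\omega(x_k^\pm)=\pm\omega_k$. For $0<\rho\le1/192$, consider two families, specified on the sites by

$$\text{(I)}\quad\eta=\tfrac14+\rho\omega,\ \ \Delta=1;\qquad\qquad\text{(II)}\quad\eta=\tfrac14,\ \ \Delta=1+\rho\omega.$$

Extend these functions using smooth bumps with disjoint supports. Family (I) lies in $\mathcal P_\kappa$ if $\rho\le J^{-\beta/d}$, and family (II) does if $a\rho\le J^{-\gamma/d}$.

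**The Lagrangian.** Write $y=Z-1/4$, and define

$$\varphi(y)=-\big(y/2-1/16\big)_+,\qquad W(y)=y^2+\varphi(y)=\min\{y^2,(y-1/4)^2\},$$

$$\mathcal L=\mathbb E\big[(Z-\eta(X))^2+\Delta(X)\varphi(y)\big].$$

The added term equals $\mathbb E[\sigma(S)\varphi(y)]/(2a)$. It vanishes for fair predictions. For any learner its absolute value is at most $(C/\kappa)\,\mathbb E\,\mathrm{Unf}(\hat k)$, because $\varphi$ has bounded variation on the prediction range.

The integrand of $\mathcal L$ behaves as follows.

- At the anchors and $x_{\rm lo}$, it is at least zero, with equality at $y=0$.
- At $x_{\rm hi}$, it equals $2(y-1/4)^2+1/8-W(y)\ge1/8$, with equality at $y=1/4$.
- At a site, it equals $W(y)-\rho\,\omega(x)\chi(y)+c_0$. In family (I), $\chi(y)=2y$ and $c_0=\rho^2$. In family (II), $\chi=-\varphi$ and $c_0=0$.

In both families, $\chi$ is 2-Lipschitz, $\chi(0)=0$, and $\chi_1:=\chi(1/4)\in[1/16,1/2]$.

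**A fair comparison rule.** Predict $y=1/4$ at $x_{\rm hi}$. At sites with $\omega(x)=1$, predict $y=1/4$ with probability $1/\Delta(x)$. Otherwise predict $y=0$. This rule is fair, since

$$\mathbb E\big[(\tau-\mathbf 1/M)\mathbf 1_{y=1/4}\big]=a\sigma(q-q)=0.$$

Its Lagrangian is at most

$$q/8+2qc_0-q\rho\chi_1+q\rho^2.\tag{11}$$

**An arbitrary learner.** Draw $\omega$ uniformly, and let $m_k=\mathbb E[\omega_k\mid\text{data}]$. For $|m|\le1$ and all $y$,

$$W(y)-\rho m\chi(y)\ge-\rho\chi_1m_+-\rho^2.$$

To see this, let $y_0\in\{0,1/4\}$ be nearest to $y$, and use $(y-y_0)^2-2\rho|y-y_0|\ge-\rho^2$. Summing over each pair of sites, the learner's average Lagrangian is at least

$$q/8+2qc_0-\frac{q\rho\chi_1}J\sum_k\mathbb E|m_k|-2q\rho^2.\tag{12}$$

The quantity $\mathbb E|m_k|$ is the total variation distance between the sample laws given $\omega_k=1$ and $\omega_k=-1$. Flipping one sign gives Kullback–Leibler divergence at most $Cn\rho^2/J$ in (I), and at most $Cna^2\rho^2/J$ in (II). For a small constant $c$, choose

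$$\text{(I)}\quad J=\lceil n^{d/(2\beta+d)}\rceil,\qquad\rho=c\,n^{-\beta/(2\beta+d)};$$

$$\text{(II)}\quad J=\lceil n^{d/(2\gamma+d)}\rceil,\qquad\rho=c\min\{1,\ a^{-1}n^{-\gamma/(2\gamma+d)}\}.$$

The smoothness conditions hold. Convexity of total variation and Pinsker's inequality give $\mathbb E|m_k|\le1/2$. The difference between (12) and (11) is then at least

$$q\rho/32-3q\rho^2\ge q\rho/64.$$

So the average of $\mathcal E+(C/\kappa)\,\mathbb E\,\mathrm{Unf}(\hat k)$ over either family is at least $q\rho/64$. Taking the larger of the two bounds proves (c), and completes the proof of Theorem 3. ∎

## 7. Proof of Theorem 4

**Upper bound.** We use the rank construction of [3]. Let $Q_s$ be the quantile function of the score $\hat\eta(X,S)$ in group $s$, and put $\bar Q=\sum_sp_sQ_s$. On half the sample, compute its empirical version $\hat Q$. The $L^1$ distance between quantile functions equals that between distribution functions, so

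$$\mathbb E\|\hat Q-\bar Q\|_2^2\le\mathbb E\|\hat Q-\bar Q\|_1\le C/\sqrt n.$$

Among the $N_S$ scores from the test point's group in the other half, let $r$ be the number below the test score, breaking ties at random. Put $V=(r+V')/(N_S+1)$, with $V'$ an independent uniform variable, and predict $Z=\hat Q(V)$. By exchangeability, $V$ is uniform given $S$ and $\hat Q$. The learner is therefore exactly fair.

Write the test score as $Q_S(V^*)$, where $V^*$ is its uniform population rank under the same tie-breaking. By DKW, $|V-V^*|\le\zeta$, where $\zeta$ is independent of $V^*$ given $S$ and $\mathbb E\zeta\le C/\sqrt n$. Given $S$, a fixed level lies between $V$ and $V^*$ with probability at most $2\,\mathbb E[\zeta\mid S]$. Integrating against $dQ_S$ gives

$$\mathbb E|Q_S(V)-Q_S(V^*)|\le C/\sqrt n.$$

Consequently,

$$\mathbb E[Z^2-2Z\hat\eta]\le\mathbb E\|\hat Q-\bar Q\|_2^2-\|\bar Q\|_2^2+C/\sqrt n.$$

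For any fair prediction $Z'$ with quantile function $Q$, the rearrangement inequality gives

$$\mathbb E[Z'^2-2Z'\hat\eta]\ge\|Q\|_2^2-2\langle Q,\bar Q\rangle\ge-\|\bar Q\|_2^2.$$

Replacing $\hat\eta$ by $\eta$ changes each expectation by at most $2\,\mathbb E|\hat\eta-\eta|$. This proves the first claim. Estimating $\eta$ on an independent split gives the Hölder upper bound.

**Lower bound.** Use family (I) of Section 6.3 without anchors, with $q=1/4$. Let $S=1$ at the sites, and let $S$ be uniform on $\{2,\dots,M\}$ at $x_{\rm lo}$ and $x_{\rm hi}$.

Now $\Delta=2\cdot\mathbf 1_{S=1}-1$ is a centered function of $S$. So the added term in $\mathcal L$ vanishes for every fair aware prediction. The comparison rule remains fair, since it predicts $y=1/4$ with probability $1/2$ in every group. Inequalities (11) and (12) are unchanged and give the lower bound. ∎

## 8. Proof of Theorem 5

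Take $\beta_s=Be_1$ and $\mu_s=\theta_se_1$, with the $\theta_s$ independent and uniform on $[-U,U]$. By Lemma 1 of [7],

$$f^*_{\rm DP}(x,s)=B(x_1-\theta_s)+B\sum_{s'}p_{s'}\theta_{s'}.$$

Fix $\epsilon\in(0,B)$ and a large constant $A$. Put $u_n=n^{-\alpha'}$, where $1/2<\alpha'<\alpha$. Constants in this section may depend on the model, $A$ and $\epsilon$.

Let $m_s(t)$ and $r_s(t)$ be the mean and $L^2$ norm of $\hat f_n(\cdot,s)$ under $N(te_1,\sigma_X^2I)$. Suppose $r_s(t)\le A$ for some $t\in[-U,U]$. Cauchy–Schwarz, applied to the Gaussian likelihood ratio and its derivatives, shows that $m_s$ is smooth with $|m_s''|\le C$ on $[-U,U]$. Moreover,

$$\sigma_X^2\,m_s'(t)=\mathrm{Cov}_t\big(\hat f_n(X,s),\langle X,e_1\rangle\big).$$

Choose any $s'\ne s$ and define

$$\mathcal T_s=\big\{t\in[-U,U]:\ r_s(t)\le A,\ \ m_s'(t)\ge\epsilon,\ \ |m_s(t)-m_{s'}(\theta_{s'})|\le u_n\big\},$$

taken to be empty if the last mean does not exist. Partition $[-U,U]$ into intervals of length at most $\epsilon/(2C)$. On any interval that meets $\mathcal T_s$ we have $m_s'\ge\epsilon/2$. Hence $\mathcal T_s$ has Lebesgue measure $O(u_n)$, uniformly over the data.

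Condition on the group labels, and let $\bar x$ be the mean first coordinate among the $n_s$ observations in group $s$. The data are a function of $\bar x$ and of variables independent of $(\theta_s,\bar x)$. Condition also on those variables, the other parameters, and the algorithm's randomness. Then $\mathcal T_s$ depends only on $\bar x$. With $\phi$ the $N(0,\sigma_X^2/n_s)$ density,

$$\mathbb P(\theta_s\in\mathcal T_s)\le Cu_n\int\sup_{|t|\le U}\phi(\bar x-t)\,d\bar x\le C'u_n(1+\sqrt n)\longrightarrow0.$$

If $n_s=0$, the probability is simply $O(u_n)$.

The distance $W_2$ bounds the difference of means. By consistent fairness and Fatou's lemma, all group means are within $u_n$ of each other with probability at least $1-\delta-o(1)$. This holds even if the constants in the definition of consistent fairness depend on the parameter. So, with probability at least $1-\delta-o(1)$, one of the following occurs.

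- Some $r_s(\theta_s)$ exceeds $A$. For $A$ large enough, the squared error then exceeds $\sigma_X^2B^2$.
- Every $m_s'(\theta_s)$ is less than $\epsilon$. Cauchy–Schwarz within each group then gives
$$\|\hat f_n-f^*_{\rm DP}\|_{L^2}^2\ge\sum_sp_s\,\sigma_X^2\big(B-m_s'(\theta_s)\big)^2\ge\sigma_X^2(B-\epsilon)^2.$$

The worst-case error is at least the prior average. Let $n\to\infty$ and then $\epsilon\downarrow0$. ∎
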